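\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Sharpness of the KR-MFW inequality]{Sharpness of the Khovanov-Rozansky bound for the braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Khovanov-Rozansky-Morton-Franks-Williams inequality is sharp on every link of braid index at most three. For every $g\geq 1$ and $b\geq 54g$ we also construct infinitely many hyperbolic knots of braid index $b$ on which this inequality is sharp, while the classical Morton-Franks-Williams bound equals $b-g$.
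\end{abstract}

\maketitle

\section{Introduction}

The {\em braid index} $b_\K$ of an oriented knot or link $\K\subset S^3$ is the least $n$ such that $\K$ is the closure of an $n$-braid. The HOMFLYPT polynomial bounds it from below, and so does Khovanov-Rozansky homology. This paper compares the two bounds.

We use the following notation. The braid group on $n$ strands is $\Br_n$, and $\Delta^2\in\Br_n$ is the full twist. A braid $\beta$ has closure $\widehat\beta$ and writhe $w_\beta$. It is {\em quasipositive} if it is a product of conjugates of the generators $\s_i$. The HOMFLYPT polynomial is normalized by
\begin{equation}\label{skein}
aP_{\K_-}-a^{-1}P_{\K_+}=(q-q^{-1})P_{\K_0},\qquad P_{\mathrm{unknot}}=1 .
\end{equation}
Its lowest and highest $a$-degrees are $d_-(\K)$ and $d_+(\K)$. The reduced HOMFLY homology $\overline H^{i,j,k}(\K)$ of \cite{KR,R}, with rational coefficients, has Euler characteristic $P_\K$, and $j$ is its $a$-grading. The lowest and highest $j$ in which it is nonzero are $\de_-(\K)$ and $\de_+(\K)$.

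\begin{theorem}\label{MFW}
{\em \cite{FW,Morton,DGR,Wu} [\textbf{MFW and KR-MFW inequalities}]}
If $\K$ is the closure of $\beta\in\Br_n$, then
$$w_\beta-n+1\leq \de_-(\K)\leq d_-(\K)\leq d_+(\K)\leq\de_+(\K)\leq w_\beta+n-1 .$$
\end{theorem}

The bounds on $d_\pm$ are the Morton-Franks-Williams (MFW) inequality, and those on $\de_\pm$ are the KR-MFW inequality.

\begin{definition}
The {\em MFW bound} of $\K$ is $\frac12(d_+-d_-)+1$, and its {\em KR-MFW bound} is $\frac12(\de_+-\de_-)+1$. Either inequality is {\em sharp} on $\K$ if the corresponding bound equals $b_\K$.
\end{definition}

For $k\geq0$ put
$$\kappa_k:=(\Delta^2\s_2^{-3})^{2k}\,\s_1\s_2^{-1}\in\Br_3 .$$
Elrifai \cite{E} found that the links of braid index $3$ on which the MFW inequality is not sharp are the closures $\K_k$ of $\kappa_k$ and $\cL_k$ of $\Delta^2\kappa_k$, for $k\geq1$, together with their mirror images. Kawamuro took up the first of these knots.

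\begin{theorem}\label{Kawamuro}
{\em \cite{Kaw}} The KR-MFW inequality is sharp on $\K_1$ and on its mirror image, where the MFW inequality is not. There are infinitely many links of braid index $4$ on which the KR-MFW inequality is not sharp.
\end{theorem}

Her proof for $\K_1$ uses skein exact sequences and a computation of Khovanov homology. Our first theorem covers all of Elrifai's examples.

\begin{theorem}\label{main}
The KR-MFW inequality is sharp on every knot and link of braid index at most $3$. More precisely, a braid $\beta\in\Br_3$ satisfies $\de_-(\widehat\beta)>w_\beta-2$ if and only if it is conjugate to $\s_1^m\s_2^{-1}$ for some $m\in\Z$.
\end{theorem}

So on three strands the homology misses its extreme degree only when the braid destabilizes. By Theorem~\ref{Kawamuro}, the number $3$ cannot be raised.

On Elrifai's examples the two bounds differ by one. Connected sums of copies of $\K_1$ give larger differences for a formal reason, since both $a$-spans are additive. Our second theorem gives every difference for hyperbolic knots, with prescribed braid index.

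\begin{theorem}\label{gap}
Let $g\geq1$ and $b\geq54g$ be integers. There are infinitely many hyperbolic knots of braid index $b$ whose KR-MFW bound is $b$ and whose MFW bound is $b-g$.
\end{theorem}

In particular the difference can be a fixed proportion of the braid index. We have not tried to optimize the constant $54$. We do not know whether the KR-MFW bound can tend to infinity along a sequence of knots whose MFW bound stays bounded.

Franks and Williams \cite{FW} proved that the MFW inequality is sharp on the closure of $\Delta^2\alpha$ when $\alpha$ is positive. This fails for quasipositive $\alpha$, as $\cL_k$ shows. The homological version remains true.

\begin{theorem}\label{twist}
If $\alpha\in\Br_n$ is quasipositive, then the KR-MFW bound of the closure of $\Delta^2\alpha$ equals $n$.
\end{theorem}

For knots, the consequence that such a closure has braid index $n$ is due to Feller and Krcatovich \cite{FK}, who used the Upsilon invariant; see also \cite{FH}. What Theorem~\ref{twist} adds is that Khovanov-Rozansky homology detects it.

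Two earlier results underlie our proofs. One is the duality theorem of Gorsky, Hogancamp, Mellit and Nakagane \cite{GHMN}, which categorifies a theorem of K\'alm\'an \cite{Kal}. The other is that quasipositive braids attain the left-hand bound of Theorem~\ref{MFW}. For knots this can be deduced from the $sl(N)$ concordance invariants of Lobb and Wu \cite{Lobb,Wu2} and the spectral sequences of \cite{R}. We give a direct proof that applies to links.

Section~\ref{section 2} treats $3$-braids and proves Theorem~\ref{main}. Section~\ref{section 3} constructs the knots of Theorem~\ref{gap}. Section~\ref{section 4} proves Theorem~\ref{twist} and gives examples for every braid index $n\geq3$.

\section{Proof of Theorem~\ref{main}}\label{section 2}

We need Khovanov's description of the homology \cite{Kh}, in the conventions of \cite{GHMN}. Internal grading shifts will play no role and are omitted. Let $R=\Q[x_1,\dots,x_n]$, let $R^i\subset R$ be the subring of polynomials symmetric in $x_i,x_{i+1}$, and let $B_i=R\otimes_{R^i}R$. The Rouquier complex $F(\beta)$ of a braid word is the tensor product of the complexes
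$$F(\s_i)=[B_i\to R],\qquad F(\s_i^{-1})=[R\to B_i].$$
Up to homotopy it depends only on the braid. Apply Hochschild cohomology $\HH^r$ to each term, and let $\cH^r(\beta)$ be the cohomology of the resulting complex.

The sum of the groups $\cH^r(\beta)$, $0\leq r\leq n$, is the unreduced homology of $\widehat\beta$. It is the tensor product of the reduced homology with the homology of the unknot \cite[\S2.8]{R}, and the latter occupies Hochschild degrees $0$ and $1$. Hochschild degree $r$ of the reduced homology is the grading $j=w_\beta-n+1+2r$. Hence
\begin{equation}\label{dictionary}
\begin{aligned}
\de_-(\widehat\beta)=w_\beta-n+1&\iff\cH^0(\beta)\neq0,\\
\de_+(\widehat\beta)=w_\beta+n-1&\iff\cH^n(\beta)\neq0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{duality}
{\em \cite[\S1.2]{GHMN}} Let $\beta\in\Br_n$. The following hold up to grading shifts.
\begin{enumerate}
\item $\cH^n(\Delta^2\beta)\cong\cH^0(\beta)$.
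\item $\HH^r(F(\beta))$ and $\HH^{n-r}(F(\beta^{-1}))$ are dual complexes of finitely generated free $R$-modules.
\end{enumerate}
\end{theorem}

A bounded acyclic complex of free modules is contractible, so its dual is acyclic too. Therefore
\begin{equation}\label{equiv}
\cH^0(\beta)\neq0\iff\cH^n(\beta^{-1})\neq0\iff\cH^0(\Delta^{-2}\beta^{-1})\neq0 .
\end{equation}

On the level of polynomials we use the Hecke algebra $H_n$, the quotient of $\mathbb C(q)[\Br_n]$ by the relations $\s_i^2=y\s_i+1$, where $y:=q^{-1}-q$. There is a trace $\Tr$ on $H_n$ with $P_{\widehat\beta}=a^{w_\beta}\Tr(\beta)$; see \cite{Jones}. Let $c_\pm(h)$ be the coefficient of $a^{\pm(n-1)}$ in $\Tr(h)$. Then $c_-$ and $c_+$ are traces, and
$$d_\pm(\widehat\beta)=w_\beta\pm(n-1)\iff c_\pm(\beta)\neq0 .$$

The next lemma is a one-sided form of Elrifai's classification \cite{E}. We prove it because we need the conjugacy classes, and we need to know at which end the polynomial is deficient.

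\begin{lemma}\label{Elrifai}
If $\beta\in\Br_3$ and $c_-(\beta)=0$, then $\beta$ is conjugate to one of
$$\s_1^m\s_2^{-1}\ \ (m\in\Z),\qquad \kappa_k\ \ (k\geq1),\qquad \Delta^{-2}\kappa_k^{-1}\ \ (k\geq1).$$
Moreover, $\K_k$ has the same HOMFLYPT polynomial as the torus knot $T_{2,6k+1}$. In particular $d_-(\K_k)=6k$.
\end{lemma}

\begin{proof}
Define $x$ by $q^{-1}=\sqrt{-1}\,x$, and let
$$U=\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix},\qquad L=\begin{pmatrix}x&0\\1&x^{-1}\end{pmatrix},\qquad [m]=\frac{x^m-x^{-m}}{x-x^{-1}} .$$
The assignment $\s_1\mapsto U$, $\s_2\mapsto L^{-1}$ is a representation of $\Br_3$ that sends $\Delta^2$ to $-I$. Let $\theta$ be its character. Multiplying the matrices by $\sqrt{-1}$ gives the $2$-dimensional irreducible representation of $H_3$. The other two irreducible representations are $1$-dimensional and see only the writhe. So on braids of a fixed writhe, $\Tr$ and $c_-$ are affine functions of $\theta$. For $r,s\in\Z$ we compute
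\begin{equation}\label{theta}
\theta(\s_1^r\s_2^{-s})=x^{r+s}+x^{-r-s}+[r][s],\qquad \theta(\s_1^m\s_2^{-1})=\theta(\s_1\s_2^{-m})=[m+2].
\end{equation}
The braid $\s_1^m\s_2^{-1}$ destabilizes negatively, so $c_-$ vanishes on it by Theorem~\ref{MFW}. Thus
$$c_-(\beta)=C\,(\sqrt{-1})^{w_\beta}\bigl(\theta(\beta)-[w_\beta+3]\bigr),$$
where $C$ is the coefficient of the $2$-dimensional character in $c_-$. Since $c_-(1)\neq0$, we have $C\neq0$. We therefore have to solve
\begin{equation}\label{condition}
\theta(\beta)=[w_\beta+3].
\end{equation}

By Murasugi \cite{Mur}, $\beta$ is conjugate to $\Delta^{2d}\alpha$, where $d\in\Z$ and $\alpha$ has one of the three forms below. Note that $\theta(\beta)=(-1)^d\theta(\alpha)$. The relation $\Delta^2=\s_1\s_2^2\s_1\s_2^2$ gives
\begin{equation}\label{destab}
\Delta^{-2}\s_1\s_2^{-s}=\s_2^{-2}\s_1^{-1}\s_2^{-2-s},\quad\text{which is conjugate to }\s_1^{-s-4}\s_2^{-1}.
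\end{equation}

\smallskip\noindent
{\em Case 1: $\alpha=\s_1^{r_1}\s_2^{-s_1}\cdots\s_1^{r_\ell}\s_2^{-s_\ell}$ with $\ell,r_i,s_i\geq1$.}
Put $r=\sum r_i$ and $s=\sum s_i$. Then $\theta(\alpha)$ is the trace of a word in $U$ and $L$. It has nonnegative coefficients and leading term $x^{r+s}$. So (\ref{condition}) forces
$$\theta(\alpha)=[r+s+1],\qquad 6d+r-s+3=(-1)^d(r+s+1).$$
Expand the trace at $x=1$ as a sum of products of matrix entries. Two terms use only diagonal entries. Each choice of one letter $U$ and one letter $L$ gives a further term, which uses the off-diagonal entries of just those two letters. Hence $r+s+1\geq2+rs$. This means that $r=1$ or $s=1$, and so $\alpha=\s_1^r\s_2^{-s}$.

If $d$ is even, then $s=3d+1$. Either $d=0$ and $\beta$ is conjugate to $\s_1^r\s_2^{-1}$, or $d=2k\geq2$ and $r=1$. In the latter case we get $\Delta^{4k}\s_1\s_2^{-6k-1}$, a conjugate of $\kappa_k$.

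If $d$ is odd, then $r=-3d-2$. Either $d=-1$, $r=1$ and (\ref{destab}) applies, or $d=-2k-1\leq-3$ and $s=1$. In the latter case we get $\Delta^{-4k-2}\s_1^{6k+1}\s_2^{-1}$, a conjugate of $\Delta^{-2}\kappa_k^{-1}$.

\smallskip\noindent
{\em Case 2: $\alpha=\s_1^m$ with $m\in\Z$.}
Here $\theta(\alpha)=x^m+x^{-m}$, so (\ref{condition}) forces $m=\pm1$ and $6d+m+3=2(-1)^d$. The solutions are $\s_1^{-1}$, which is conjugate to $\s_2^{-1}$, and $\Delta^{-2}\s_1$, which is covered by (\ref{destab}).

\smallskip\noindent
{\em Case 3: $\alpha=\s_1^m\s_2^{-1}$ with $m\in\{-1,-2,-3\}$.}
Here (\ref{condition}) gives $|6d+m+2|=|m+2|\leq1$, so $d=0$.

\smallskip
Finally, $\kappa_k$ and $\s_1^{6k+1}\s_2^{-1}$ both have writhe $6k$, and by (\ref{theta}) both have $\theta=[6k+3]$. So their closures have the same polynomial.
\end{proof}

As observed in \cite{Kaw}, the braid $\kappa_k$ is quasipositive for $k\geq1$. Indeed, put $\xi=\Delta^2\s_2^{-3}$. Then $\kappa_k$ is conjugate to $(\s_2^{-1}\xi)\,\xi^{2k-1}\s_1$, and
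$$\xi=\s_1\s_2\,(\s_2\s_1\s_2^{-1}),\qquad \s_2^{-1}\xi=(\s_2^{-1}\s_1\s_2)(\s_2\s_1\s_2^{-1}).$$
The remaining ingredient is the following, which we prove at the end of the section.

\begin{claim}\label{qp}
If $\beta\in\Br_n$ is quasipositive, then $\cH^0(\beta)\neq0$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\beta$ is conjugate to $\s_1^m\s_2^{-1}$, then Theorem~\ref{MFW} applied to $\s_1^m\in\Br_2$ gives $\de_-(\widehat\beta)\geq w_\beta$.

Suppose that $\beta$ is not conjugate to such a braid. We show that $\cH^0(\beta)\neq0$. If $c_-(\beta)\neq0$, this follows from Theorem~\ref{MFW} and (\ref{dictionary}). Otherwise Lemma~\ref{Elrifai} says that $\beta$ is conjugate to $\kappa_k$ or to $\Delta^{-2}\kappa_k^{-1}$ with $k\geq1$. Claim~\ref{qp} gives $\cH^0(\kappa_k)\neq0$, and then (\ref{equiv}) gives $\cH^0(\Delta^{-2}\kappa_k^{-1})\neq0$. This proves the second assertion.

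Now let $\K=\widehat\beta$ have braid index $3$, with $\beta\in\Br_3$. Neither $\beta$ nor $\beta^{-1}$ is conjugate to any $\s_1^m\s_2^{-1}$. Hence $\cH^0(\beta)\neq0$ and $\cH^0(\beta^{-1})\neq0$. By (\ref{equiv}) the latter means $\cH^3(\beta)\neq0$, so $\de_+(\K)-\de_-(\K)=4$. A link of braid index at most $2$ is a torus link $T_{2,m}$, and on these the MFW inequality is already sharp.
\end{proof}

\begin{proof}[Proof of Claim~\ref{qp}]
We construct a nonzero class, in the spirit of the transverse invariants of Plamenevskaya \cite{Pl} and Wu \cite{Wu}. Since $\HH^0(M)=\mathrm{Hom}(R,M)$, the group $\cH^0(\beta)$ is spanned by the homotopy classes of chain maps from shifts of $R$ to $F(\beta)$.

Let $\cJ$ be the class of complexes that are homotopy equivalent to a bounded complex whose terms are finite sums of shifted bimodules $B_{i_1}\otimes_R\cdots\otimes_RB_{i_r}$ with $r\geq1$. It is closed under shifts and cones, and under tensoring on either side with a Rouquier complex. Call $\beta$ {\em good} if there is a chain map $\psi$ from a shift of $R$ to $F(\beta)$ whose cone lies in $\cJ$.

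The identity braid is good. So is $\s_i$, because $R$ is a subcomplex of $F(\s_i)$ with quotient $B_i$. If $\beta$ is good, then so is $u\beta u^{-1}$: tensor $\psi$ with $F(u)$ and $F(u^{-1})$, and use $F(u)\otimes F(u^{-1})\simeq R$. If $\beta$ and $\beta'$ are good, then so is $\beta\beta'$: the map $\psi\otimes\psi'$ is the composite of $1\otimes\psi'$ and $\psi\otimes1$, whose cones lie in $\cJ$, and the octahedral axiom applies. Thus every quasipositive braid is good.

Suppose that $\psi$ is null-homotopic. Then a shift of $R$ is a direct summand of its cone, so the identity of $R$ factors up to homotopy through a complex in $\cJ$. As $R$ is concentrated in one homological degree, the identity of $R$ is then a finite sum of composites of bimodule maps
$$R\xrightarrow{\ \phi\ }B_i\otimes_RM=R\otimes_{R^i}M\xrightarrow{\ \pi\ }R .$$
For such a composite put $t=x_i-x_{i+1}$. Since $R=R^i\oplus tR^i$, we can write $\phi(1)=1\otimes m+t\otimes m'$ uniquely. The equation $t\phi(1)=\phi(1)t$ gives $m=m't$. So $\phi(1)=vt+tv$ with $v=1\otimes m'$, and $\pi\phi(1)=2t\,\pi(v)$ has zero constant term. A sum of such elements cannot equal $1$. Hence $\psi$ is a nonzero class in $\cH^0(\beta)$.
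\end{proof}

\section{Proof of Theorem~\ref{gap}}\label{section 3}

We start from $g$ split copies of $\K_k$ and join them by twisted bands. The twisting makes the knot hyperbolic. It also moves the effect of the bands into high $a$-degrees, so that the cancellation in the lowest degrees survives.

Let $\tau_p$ be the tangle on two upward strands that consists of a {\em horizontal} row of $2p+1$ positive crossings. Thus $\tau_0$ is the generator $\s$ of $\Br_2$, and $\tau_{p+1}$ is obtained from $\tau_p$ by a positive full twist of its two right-hand ends. Changing a crossing of $\tau_p$ gives $\tau_{p-1}$, and smoothing one gives the identity braid. So (\ref{skein}) yields the local relation
\begin{equation}\label{band}
P(\tau_p)=a^{2p}\,P(\s)+ay\,(1+a^2+\cdots+a^{2p-2})\,P(1).
\end{equation}
Relations of this kind are a standard tool for the braid index of twist families; see for example \cite{BM}.

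Let $\beta\in\Br_n$, let $W$ be a positive word of length $m$, and let $\mathbf p=(p_1,\dots,p_m)$ with $p_l\geq0$. We write $\K(\beta,W,\mathbf p)$ for the link obtained from the closure of $\beta W$ by replacing the $l$-th crossing of $W$ with $\tau_{p_l}$ for every $l$. Put $|\mathbf p|=\sum p_l$. The first lemma is a braided form of a move of Murasugi and Przytycki \cite{MP}.

\begin{lemma}\label{braiding}
If $\beta$ is quasipositive, then $\K(\beta,W,\mathbf p)$ is the closure of a quasipositive braid with $n+|\mathbf p|$ strands and writhe $w_\beta+m+|\mathbf p|$.
\end{lemma}

\begin{proof}
Let $T$ be any tangle with two upward strands at its top and bottom. Place it on strands $1,2$, form $\s_2^2\,T\,\s_2^{-1}$, and close the third strand on the right. The three new crossings form a rational tangle attached to the right-hand ends of $T$. It is a clasp followed by a half twist of the opposite sign. Since $1/(\frac12-1)=-2$, it is isotopic to a full twist of those two ends. The twist is positive, because the clasp has linking number $+1$.

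Regard the crossings of $W$ as boxes. Consider a word on $N$ strands that is a product of conjugates of generators and of factors $hTh^{-1}$, where $h$ is a braid and $T$ is a box. By changing $h$ we can slide a chosen box onto strands $N-1,N$. Add a strand, and replace that factor with
$$h\,\s_N^2\,T\,\s_N^{-1}h^{-1}=(h\s_Nh^{-1})\cdot(h\s_N)\,T\,(h\s_N)^{-1}.$$
The new strand meets no other factor. By the first paragraph, the effect on the closure is to add a full twist to the chosen box, whatever the boxes contain. The new word has the same form as before, with one more strand and one more conjugate of a generator. Perform this step $p_l$ times on the $l$-th box, and then put $\s$ in every box.
\end{proof}

Next we give a criterion for hyperbolicity that does not depend on $\beta$. Let
$$O=\s_1\s_3\s_5\cdots,\qquad E=\s_2\s_4\s_6\cdots$$
be the products of all odd and of all even generators of $\Br_n$. We use a theorem of Futer and Purcell.

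\begin{theorem}\label{FP}
{\em \cite{FP}} A link is hyperbolic if it has a prime, twist-reduced diagram with at least two twist regions, each containing at least $6$ crossings.
\end{theorem}

A connected diagram is prime if no two of its regions share more than one edge. It is twist-reduced if any two crossings that have the same pair of opposite regions lie in one twist region. The argument below combines Theorem~\ref{FP} with the usual doubling and gluing method; compare \cite{Myers}.

\begin{lemma}\label{atoroidal}
Let $n\geq3$ and $W=W_1W_2$, where each $W_\nu$ contains the letters of $OE^2O$ as a subsequence. Suppose that all $p_l\geq3$ and that $\K=\K(\beta,W,\mathbf p)$ is a knot. Then every incompressible torus in the exterior of $\K$ is boundary parallel.
\end{lemma}

\begin{proof}
Choose a sphere $\Sigma$ that contains the braid axis, meets $\K$ in $2n$ points, and has $\beta W_1$ on one side and $W_2$ on the other. The braid $\beta$ can be undone by a homeomorphism of its side, supported in a collar of $\Sigma$. So the two sides are homeomorphic to the tangles $T_1,T_2$, where $T_\nu$ is half of a closed braid diagram carrying the bands of $W_\nu$. These tangles have no closed components.

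Double $T_\nu$ along $\Sigma$. The double has a connected diagram $D$ made of $n$ concentric circles joined by radial bands, each with at least $7$ crossings. The bands follow the cyclic word consisting of $W_\nu$ and then its reverse. Say that a band between the $i$-th and $(i+1)$-st circles is at {\em level} $i$. By hypothesis:
\begin{enumerate}
\item[(a)] there are at least four bands at each level $1,\dots,n-1$;
\item[(b)] for $2\leq i\leq n-1$, the bands at level $i-1$ are not cyclically consecutive among the bands at levels $i-1$ and $i$.
\end{enumerate}
The regions of $D$ are the bigons inside the bands, the regions between consecutive bands of one level, and the innermost and outermost regions. Only the first kind are bigons, so the twist regions are exactly the bands.

Each crossing has two pairs of opposite regions. One pair contains a bigon and determines the crossing. The other pair consists of the regions before and after its band, and by (a) it determines the band. So $D$ is twist-reduced.

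A bigon shares one edge with each of two distinct regions. The innermost and outermost regions share one edge with each neighbor. All other edges lie on the $i$-th circle for some $2\leq i\leq n-1$, between a region at level $i-1$ and a region at level $i$. These two regions meet the circle in two arcs. If they shared two edges, the arcs would cover the circle. All bands at level $i-1$ would then lie between two consecutive bands at level $i$, contrary to (b). So $D$ is prime, and the double is hyperbolic by Theorem~\ref{FP}.

Let $M_\nu$ be the exterior of $T_\nu$, and let $F\subset\partial M_\nu$ be the $2n$-holed sphere coming from $\Sigma$. The double is invariant under reflection in $\Sigma$. By Mostow-Prasad rigidity, the complement of $T_\nu$ therefore has a hyperbolic metric of finite volume with totally geodesic boundary. It follows that $F$ is incompressible and that $M_\nu$ contains no incompressible torus. It also follows that an incompressible annulus in $M_\nu$ with boundary in $F$ is parallel either into $F$ or to the tube around a strand of $T_\nu$.

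The exterior of $\K$ is $M_1\cup_FM_2$, and it is irreducible. Isotope an incompressible torus to meet $F$ minimally. It cannot miss $F$, so $F$ cuts it into incompressible annuli. By minimality none of them is parallel into $F$, so each is parallel to the tube around a strand. The innermost of these annuli close up to a boundary parallel torus, which must be the whole torus.
\end{proof}

We now fix $g\geq1$ and set $n=3g$. For $1\leq j\leq g$, the $j$-th {\em block} consists of the generators $\s_{3j-2},\s_{3j-1}$. Let $\kappa_k^{(j)}$ be the copy of $\kappa_k$ written in these generators. Different blocks commute. Define
\begin{gather*}
\beta_k=\prod_{j=1}^g\kappa_k^{(j)},\qquad W=W_1W_2,\\
W_1=\Bigl(\prod_{j=1}^g\s_{3j-1}\s_{3j-2}\Bigr)\,OE^2O,\qquad W_2=OE^3O^2 .
\end{gather*}
The braid $\beta_k$ has writhe $e:=6kg$, and it is quasipositive for $k\geq1$. The word $W$ has length $m=2g+5(n-1)=17g-5$. We have $\beta_k=\gamma^k\beta_0$, where $\gamma$ is the product of the copies of the pure braid $\Delta^4\s_2^{-6}\in\Br_3$ in the $g$ blocks. Also
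\begin{equation}\label{word}
\beta_0W=\Bigl(\prod_{j=1}^g\s_{3j-2}^2\Bigr)\,OE^2O\cdot OE^3O^2 .
\end{equation}
So $\beta_kW$ has the same permutation as $OE$, which is an $n$-cycle. Hence $\K(\beta_k,W,\mathbf p)$ is a knot.

\begin{lemma}\label{top}
For all sufficiently large $k$ we have $c_+(\beta_kW)\neq0$.
\end{lemma}

\begin{proof}
We first treat $k=0$, by a positivity argument as in Gonz\'alez-Meneses and Manch\'on \cite{GM}. The positive permutation braids form a basis of $H_n$, and every positive word is a combination of them with coefficients in $\Z_{\geq0}[y]$. A nontrivial positive permutation braid has a word in which its highest generator occurs just once. It therefore destabilizes positively, and $c_+$ vanishes on it by Theorem~\ref{MFW}. Since $c_+(1)\neq0$, the normalized trace $c=c_+/c_+(1)$ takes positive words into $\Z_{\geq0}[y]$.

For positive words $u,v$ we have
$$c(u\s_i^2v)=y\,c(u\s_iv)+c(uv).$$
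So $c$ is nonzero on every positive word that can be reduced to the empty word by commutations, by deleting squares, and by replacing $\s_i^2$ with $\s_i$. The word (\ref{word}) is of this kind, since $OE^2O\to O^2\to1$ and $OE^3O^2\to OE^2O^2\to O^3\to O^2\to1$. Thus $c_+(\beta_0W)\neq0$.

In $H_3$ the elements $\Delta^4$ and $\s_2^{-6}$ commute. They are diagonalizable, with eigenvalues in $\{q^{\pm12},1\}$ and $\{q^{\pm6}\}$ respectively. Hence $\gamma=\sum_rq^re_r$ in $H_n$, a finite sum with orthogonal idempotents $e_r$ adding up to $1$. It follows that
$$c_+(\beta_kW)=\sum_rq^{rk}f_r(q),\qquad f_r:=c_+(e_r\beta_0W)\in\mathbb C(q).$$
The case $k=0$ shows that some $f_r$ is nonzero. For large $k$, the nonzero term with the largest $r$ has higher degree in $q$ than all the others, so the sum is nonzero.
\end{proof}

For a set $S\subset\{1,\dots,m\}$, let $W_S$ be the subword of $W$ in the positions $S$, and let $L_S$ be the closure of $\beta_kW_S$.

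\begin{lemma}\label{bottom}
For $k\geq1$ we have
$$d_-(L_S)\geq(e+|S|-n+1)+2(g-|S|),$$
with equality when $S=\emptyset$.
\end{lemma}

\begin{proof}
For $u\in\Br_N$ put $\varepsilon(u)=d_-(\widehat u)-(w_u-N+1)$. This is nonnegative by Theorem~\ref{MFW}, and $\varepsilon(\kappa_k)=2$ by Lemma~\ref{Elrifai}. The product formulas for $P$ show that $\varepsilon$ is additive when braids are placed side by side, either disjointly (split union) or sharing one strand (connected sum). Hence $\varepsilon(\beta_k)=2g$, which is the case $S=\emptyset$.

Suppose that no letter of $W_S$ belongs to the $j$-th block. Every letter of $\beta_kW_S$ outside $\kappa_k^{(j)}$ is then among $\s_1,\dots,\s_{3j-3}$ or among $\s_{3j},\dots,\s_{n-1}$, and these two sets commute. So $\beta_kW_S$ is conjugate to $\kappa_k^{(j)}u'u''$, with $u'$ on strands $1,\dots,3j-2$ and $u''$ on strands $3j,\dots,n$. Its closure is $\widehat{u'}\,\#\,\K_k\,\#\,\widehat{u''}$, and therefore
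$$\varepsilon(\beta_kW_S)=\varepsilon(u')+2+\varepsilon(u'').$$
Any other block that $W_S$ avoids still occurs in $u'$ or $u''$ only as a single copy of $\kappa_k$, so the argument can be repeated. Since $W_S$ avoids at least $g-|S|$ blocks, we get $\varepsilon(\beta_kW_S)\geq2(g-|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Since $n+3m=54g-15\leq b$, we can choose $\mathbf p$ with all $p_l\geq3$ and $n+|\mathbf p|=b$. Let $k\geq1$ be large enough for Lemma~\ref{top}, and put
$$\K=\K(\beta_k,W,\mathbf p),\qquad \lambda=e+m-n+1,\qquad \mu=\lambda+2(b-1).$$
By Lemma~\ref{braiding}, $\K$ is the closure of a quasipositive $b$-braid whose writhe $w$ satisfies $w-b+1=\lambda$ and $w+b-1=\mu$. Claim~\ref{qp}, (\ref{dictionary}) and Theorem~\ref{MFW} give
\begin{equation}\label{homological}
\de_-(\K)=\lambda,\qquad \de_+(\K)\leq\mu .
\end{equation}

Applying (\ref{band}) to every band, we obtain $P_\K=\sum_SQ_S$, where
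$$Q_S=P_{L_S}\ \prod_{l\in S}a^{2p_l}\ \prod_{l\notin S}ay\,(1+a^2+\cdots+a^{2p_l-2}).$$
By Theorem~\ref{MFW}, the highest $a$-degree of $Q_S$ is at most
$$(e+|S|+n-1)+2|\mathbf p|-(m-|S|)=\mu-2(m-|S|).$$
For $S=\{1,\dots,m\}$ this value is attained, by Lemma~\ref{top}. So $d_+(\K)=\mu$.

By Lemma~\ref{bottom}, the lowest $a$-degree of $Q_S$ is at least
$$(e+|S|-n+1)+2(g-|S|)+2\sum_{l\in S}p_l+(m-|S|)\ \geq\ \lambda+2g+4|S|.$$
For $S=\emptyset$ it is exactly $\lambda+2g$. So $d_-(\K)=\lambda+2g$.

Together with (\ref{homological}), this gives $\de_+(\K)=\mu$. The KR-MFW bound of $\K$ is therefore $b$, and so is its braid index. Its MFW bound is $b-g$.

The MFW inequality is sharp on the unknot and on all torus knots \cite{FW}, so $\K$ is none of these. By Lemma~\ref{atoroidal}, $\K$ is not a satellite. Hence it is hyperbolic by Thurston's theorem \cite{Th}. Finally, $\de_-(\K)=6kg+m-n+1$, so different values of $k$ give different knots.
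\end{proof}

\section{Quasipositive braids with a full twist}\label{section 4}

\begin{proof}[Proof of Theorem~\ref{twist}]
The braids $\alpha$ and $\Delta^2\alpha$ are both quasipositive. Claim~\ref{qp} and Theorem~\ref{duality}(1) give
$$\cH^0(\Delta^2\alpha)\neq0,\qquad \cH^n(\Delta^2\alpha)\cong\cH^0(\alpha)\neq0 .$$
By (\ref{dictionary}), the closure of $\Delta^2\alpha$ has $\de_+-\de_-=2(n-1)$.
\end{proof}

\begin{corollary}
Let $n\geq3$. For $k\geq1$, the closures of the $n$-braids $\Delta^2\kappa_k\s_3\cdots\s_{n-1}$ are distinct knots of braid index $n$. On each of them the KR-MFW inequality is sharp and the MFW inequality is not.
\end{corollary}

\begin{proof}
The braid $\alpha=\kappa_k\s_3\cdots\s_{n-1}$ is quasipositive, and its closure is $\K_k$. Since $\Delta^2$ is pure, the closure of $\Delta^2\alpha$ is also a knot. By Theorem~\ref{twist} it has braid index $n$, and the KR-MFW inequality is sharp on it. Its invariant $\de_-$ increases with $k$.

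By Lemma~\ref{Elrifai} we have $d_-(\K_k)=6k>w_\alpha-n+1$, so $c_-(\alpha)=0$. Taking Euler characteristics in Theorem~\ref{duality}(1), as in \cite{Kal}, gives $c_+(\Delta^2\alpha)=0$. So the MFW bound is less than $n$.
\end{proof}

\begin{remark}
Sharpness of the KR-MFW inequality on a link implies the generalized Jones conjecture for that link \cite{Kaw}. Theorem~\ref{main} thus gives a homological proof of the conjecture for all closed $3$-braids, including the knots $\cL_k$ that were left open in \cite{Kaw}. The conjecture itself has since been proved for all links, by geometric methods \cite{DP,LM}.
\end{remark}

\end{document}
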